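\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
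\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Sharp Height Estimates for Rational Maps]
{Sharp Height Estimates for Equidimensional Dominant Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman proved that an equidimensional dominant rational map~$\f$
satisfies $h(\f(P))\ge C_1h(P)-C_2$ on a nonempty Zariski open set. We
show that in dimension $n\ge2$, one can take $C_1$ within~$\e$ of its
supremum and $C_2=O(\e^{1-n})$. If the associated boundary divisor is
the sum of a nef divisor and an effective divisor, we obtain the optimal
bound $C_2=O(1/\e)$ in every dimension. This rests on an extension of
N\'eron's height estimate from numerically trivial divisors to nef
divisors. For self-maps of~$\PP^n$ we prove a version that is uniform in
the map and has the optimal exponent. We also find all admissible
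coefficients in Silverman's uniform estimate. In particular, for
$n,d\ge2$ the least height expansion coefficient of a dominant self-map
of~$\PP^n$ of degree~$d$ is $d^{1-n}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\f:W\dashrightarrow V$ be a dominant rational map between varieties
of the same dimension $n\ge1$ over~$\Qbar$. We are concerned only with
points in Zariski open sets, so after passing to closures we take $W$
and~$V$ to be projective. Let $h_W\ge1$ and~$h_V$ be Weil heights
attached to ample divisors $D$ on~$W$ and $E$ on~$V$.
Silverman~\cite[Theorem~1]{Sil} proved that there are constants $C_1>0$
and~$C_2$ such that
\begin{equation}
  \label{eqn:silverman}
  h_V\bigl(\f(P)\bigr)\ge C_1h_W(P)-C_2
\end{equation}
on a nonempty open subset of~$W$. He also introduced the height
expansion coefficient
\[
  \mu(\f)=\sup_{\emptyset\ne U\subset W}\;
  \liminf_{\substack{P\in U(\Qbar)\\ h_W(P)\to\infty}}
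  \frac{h_V\bigl(\f(P)\bigr)}{h_W(P)},
\]
where $U$ runs over Zariski open sets. It is the supremum of the
admissible values of~$C_1$. In general one cannot take $C_1=\mu(\f)$,
and $C_2$ must tend to infinity as $C_1$ approaches~$\mu(\f)$. Our main
result bounds the rate at which it does so.

\begin{definition}
Choose a smooth projective variety~$X$ and a birational morphism
$\pi:X\to W$ such that $\psi=\f\circ\pi$ is a morphism. Put
\[
  L_t=\psi^*E-t\pi^*D,\qquad
  \tau=\max\{t\in\RR:\text{$L_t$ is pseudoeffective}\}.
\]
The number~$\tau$ does not depend on~$X$, and it is positive because
$\psi^*E$ is big. We call $L_\tau$ the \emph{boundary divisor} of~$\f$
on~$X$.
\end{definition}

\begin{theorem}
\label{thm:main}
We have $\mu(\f)=\tau$, and there is a constant~$C$ with the following
properties.

\textup{(a)} Let $\kappa=\max\{1,n-1\}$. For every $0<\e\le1$ there is a
nonempty Zariski open set $U_\e\subset W$ such that
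\begin{equation}
  \label{eqn:main}
  h_V\bigl(\f(P)\bigr)\ge\bigl(\mu(\f)-\e\bigr)h_W(P)-C\e^{-\kappa}
  \quad\text{for all $P\in U_\e(\Qbar)$.}
\end{equation}

\textup{(b)} Suppose that on some~$X$ the boundary divisor is the sum of
a nef $\RR$-divisor and an effective $\RR$-divisor. Then
\eqref{eqn:main} holds with $\kappa=1$. Further, there is a single
nonempty open set on which
\[
  h_V\bigl(\f(P)\bigr)\ge\mu(\f)h_W(P)-Ch_W(P)^{n/(n+1)}.
\]
\end{theorem}

The exponent $\kappa=1$ cannot be lowered in any dimension
(Example~\ref{ex:abelian}). Thus \eqref{eqn:main} is optimal for curves
and surfaces, and in all dimensions under the hypothesis of~(b). We do
not know whether $\kappa=1$ holds without that hypothesis when $n\ge3$.

Theorem~\ref{thm:main} comes from a statement about a single divisor.
N\'eron~\cite{Ner} proved that a numerically trivial divisor~$L$
satisfies $h_L=O(\sqrt{h_X})$, where $h_X\ge1$ is an ample height.
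Equivalently, $|h_L|\le\e h_X+C/\e$ for all $\e>0$. We show that on
Zariski open sets the lower bound needs only that $L$ be nef.

\begin{theorem}
\label{thm:nef}
Let $X/\Qbar$ be a smooth projective variety of dimension $n\ge1$, let
$h_X\ge1$ be an ample height, and let $L$ be a pseudoeffective
$\RR$-divisor on~$X$. Put $\kappa=1$ if $L$ is nef, and
$\kappa=\max\{1,n-1\}$ otherwise. There is a constant~$C$ such that for
every $0<\e\le1$, the inequality
\[
  h_L(P)\ge-\e h_X(P)-C\e^{-\kappa}
\]
holds on a nonempty Zariski open set, which may depend on~$\e$. If $L$
is nef, then also $h_L\ge-Ch_X^{n/(n+1)}$ on a nonempty Zariski open
set.
\end{theorem}

For self-maps of~$\PP^n$ the dependence on the map can be made explicit.
We write $h$ for the absolute logarithmic Weil height. If
$\f=[f_0,\dots,f_n]$ with coprime forms~$f_i$, then $h(\f)$ is the
height of the projective point formed by all of their coefficients.

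\begin{theorem}
\label{thm:uniform}
Let $\f:\PP^n\dashrightarrow\PP^n$ be a dominant rational map of
degree~$d$ over~$\Qbar$, and let $\e>0$. Then on a nonempty Zariski open
set,
\[
  h\bigl(\f(P)\bigr)\ge\bigl(\mu(\f)-\e\bigr)h(P)
  -(n+2)\Bigl(\frac d\e\Bigr)^{n}
  \left(h(\f)+\log\binom{n+d}{n}\right).
\]
The exponent of $d/\e$ cannot be lowered, even if $n+2$ is replaced by
another constant depending on~$n$.
\end{theorem}

Silverman~\cite[Theorem~2]{Sil} also proved that there are constants
$C_1>0$, $C_2$, $C_3$, depending only on $n$ and~$d$, such that every
dominant $\f:\PP^n\dashrightarrow\PP^n$ of degree~$d$ satisfies
\begin{equation}
  \label{eqn:silunif}
  h\bigl(\f(P)\bigr)\ge C_1h(P)-C_2h(\f)-C_3
\end{equation}
on a nonempty open set~$U_\f$. He asked for the value of the infimum
$\overline\mu_d(\PP^n)$ of $\mu(\f)$ over these maps, and he showed that
it is at most $d^{1-n}$ when $n,d\ge2$. Our last theorem answers this
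question and gives the best choices of $C_1$, $C_2$ and~$U_\f$.

\begin{theorem}
\label{thm:optimal}
There is a constant $C(n,d)$ such that every rational map
$\f:\PP^n\dashrightarrow\PP^n$ of degree $d\ge1$ over~$\Qbar$ satisfies
\[
  h\bigl(\f(P)\bigr)\ge d^{1-n}h(P)-nh(\f)-C(n,d)
\]
at every point~$P$ where $\f$ is defined and which is isolated in its
fiber. For $n,d\ge2$, a pair $(C_1,C_2)$ with $C_1>0$ is admissible
in~\eqref{eqn:silunif} if and only if
\[
  C_1\le d^{1-n}\qquad\text{and}\qquad C_2\ge nd^{n-1}C_1.
\]
In particular, $\overline\mu_d(\PP^n)=d^{1-n}$ for $n,d\ge2$.
\end{theorem}

The equality $\mu(\f)=\tau$ is essentially known. Lee~\cite{Lee2}
related lower limits of ratios of heights to pseudoeffectivity by means
of the duality theorem of~\cite{BDPP}, and we follow his argument for
the inequality $\mu(\f)\le\tau$. For endomorphisms, Lee~\cite{Lee1}
proved \eqref{eqn:silverman} at all points for any~$C_1$ below the
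ampleness threshold, and he observed that it can fail at the threshold.
The best~$C_2$ for a given~$C_1$ is the negative of an essential
minimum, an invariant studied for big divisors by Balla\"y~\cite{Bal}.
What is new in Theorems~\ref{thm:main}--\ref{thm:uniform} is the control
of this constant up to the boundary of the big cone.
Habegger~\cite{Hab1} gave an explicit height inequality for
correspondences, with a leading coefficient expressed through degrees
and not through~$\mu(\f)$. In~\cite{Hab2} he used Siegel's lemma to
prove an explicit form of N\'eron's estimate for plane curves.

As in Habegger's work, we construct an auxiliary section by Siegel's
lemma. For a nef divisor~$L$ of numerical dimension $\nu<n$, this gives
a section of a divisor close to~$mL$ with height $O(m^{n+1-\nu})$,
whereas we need height $O(m^2)$. We therefore construct the section on a
complete intersection of dimension $\nu+1$. In
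Section~\ref{sec:vanishing} we show that it extends to~$X$, and in
Section~\ref{sec:extension}, which is the main step, we show that
extending it raises its height by at most $O(m^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sections of small height}
\label{sec:setup}

We use Siegel's lemma in the following form.

\begin{theorem}
\label{thm:siegel}
\textup{(Bombieri--Vaaler, see \cite[\S2.9]{BG})}
Consider a matrix with $R$ columns over a number field~$K$, whose
entries have projective height at most~$\eta$ and whose kernel has
dimension $\rho\ge1$. Then the kernel has a basis
$\xi_1,\dots,\xi_\rho$ with
\[
  h(\xi_1)+\dots+h(\xi_\rho)\le R\bigl(\eta+\tfrac12\log R\bigr)+c_K\rho,
\]
where $c_K$ depends only on~$K$.
\end{theorem}

The following notation is in force through Section~\ref{sec:proofs}.
Let $X$ and~$L$ be as in Theorem~\ref{thm:nef}. Fix a divisor~$G$, to be
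specified later, and for $m\ge1$ put
\[
  M=M_m=\lfloor mL\rfloor+G.
\]
Implied constants never depend on~$m$, nor on the sections and points
under consideration. For a divisor~$T$, let $\Lcal(T)$ be the space
consisting of~$0$ and the rational functions~$b$ with $\dv(b)+T\ge0$. We
put $\rho=\dim\Lcal(M)$.

Choose effective very ample divisors $A_1,\dots,A_l$ such that $G$ and
all components of~$L$ lie in $\sum\ZZ A_i$. Then
$L=\sum\lambda_iA_i$ and $M=\sum m_iA_i$ with integers
$m_i=m\lambda_i+O(1)$. Let $A=k(A_1+\dots+A_l)$, where $k$ is so large
that the section ring of~$A$ is generated in degree one and
\begin{equation}
  \label{eqn:Alarge}
  A-c(M-mL)\quad\text{is ample for $c=1,2$ and all $m$.}
\end{equation}

Let $x_1,\dots,x_n\in\Lcal(A)$ be general, and let $Y_i=\dv(x_i)+A$.
Then
\[
  p=[1,x_1,\dots,x_n]:X\longrightarrow\PP^n
\]
is a finite flat morphism, say of degree~$N$. By Bertini's theorem, any
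intersection of fewer than~$n$ of the~$Y_i$ is smooth and irreducible.
For $1\le j\le n$ put $X_j=Y_{j+1}\cap\dots\cap Y_n$, so that $X_n=X$.
We work over a number field~$K$ over which all of these objects are
defined.

Write $X^\circ=X\smallsetminus\Supp A=\Spec B$. The ring~$B$ is a finite
projective module over $K[x]=K[x_1,\dots,x_n]$, so by the
Quillen--Suslin theorem it has a basis $\omega_1,\dots,\omega_N$. The
same elements form a basis of the coordinate ring
$B_j=B/(x_{j+1},\dots,x_n)$ of $X_j\cap X^\circ$ over
$K[x_1,\dots,x_j]$. We denote the image of $s\in B$ in~$B_j$ by~$s_j$.

For a place~$v$ of~$K$, let $|\cdot|_v$ extend the usual absolute value
on~$\QQ_v$, and let $n_v=[K_v:\QQ_v]/[K:\QQ]$. For a polynomial~$f$, let
$|f|_v$ be the largest absolute value of a coefficient. For a nonzero
$b=\sum f_i\omega_i\in B_j$, put
\[
  \deg b=\max_i\deg f_i,\qquad |b|_v=\max_i|f_i|_v,\qquad
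  h(b)=\sum_vn_v\log|b|_v\ge0.
\]
At a place~$v$, we write $\alpha\lesssim\beta$ to mean
$\alpha\le\exp(c_vm)\beta$, where the $c_v\ge0$ are constants that
vanish for all but finitely many~$v$. If $b,b'\in B_j$ and the
polynomial~$f$ have degree $O(m)$, then
\begin{equation}
  \label{eqn:products}
  |bb'|_v\lesssim|b|_v|b'|_v
  \qquad\text{and}\qquad
  |f|_v|b|_v\lesssim|fb|_v.
\end{equation}
The first estimate is the triangle inequality, and the second follows
from the lemmas of Gauss and Gelfond~\cite[\S1.6]{BG}. A product of
$O(m)$ elements of a fixed finite subset of~$B_j$ has degree $O(m)$ and
norm $\lesssim1$. In particular, this applies to products of $e=O(m)$
elements of a fixed basis of~$\Lcal(A)$. We call these products
\emph{monomials}; they span $\Lcal(eA)$.

Finally, write $M=eA-\sum a_iA_i$ with integers $e\ge1$ and $a_i\ge0$ of
size $O(m)$. Fix a basis $u_{i0}=1,u_{i1},\dots$ of $\Lcal(A_i)$, and
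use it to define the height~$h_{A_i}$. Let $\Omega$ be the family of
products
\[
  u=u_{1j_1}^{a_1}\cdots u_{lj_l}^{a_l}.
\]
It has a bounded number of members, one of which is~$1$, and it
generates the sheaf $\Ocal(\sum a_iA_i)$. Hence
\begin{equation}
  \label{eqn:criterion}
  s\in\Lcal(M)\quad\Longleftrightarrow\quad
  us\in\Lcal(eA)\ \text{for all $u\in\Omega$.}
\end{equation}
The same holds on any smooth subvariety that meets~$X^\circ$, and it
holds with $(M,u,e)$ replaced by $(2M,u^2,2e)$.

\begin{lemma}
\label{lem:ineq}
If $s\in\Lcal(M)$ and $P\in X^\circ(\Qbar)$ satisfy $s(P)\ne0$, then
\[
  mh_L(P)\ge-h(s)-O\bigl(m+h_X(P)\bigr).
\]
\end{lemma}

\begin{proof}
Let $u\in\Omega$. The matrix of multiplication by $us$ on~$B$ has
entries of degree $O(m)$ and norm $\lesssim|s|_v$. So its characteristic
polynomial $Z^N+\sum_{i\ge1}\chi_iZ^{N-i}$ satisfies
$|\chi_i|_v\lesssim|s|_v^i$. Since $us$ is a section of $p^*\Ocal(e)$,
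we also have $\deg\chi_i\le ie$. The usual bound for the roots of a
polynomial now gives, at each place of $K(P)$ above~$v$,
\[
  \bigl|u(P)s(P)\bigr|\lesssim
  |s|_v\max\bigl\{1,|x_1(P)|,\dots,|x_n(P)|\bigr\}^e.
\]
Take the maximum over~$u$ and sum the logarithms over all places. The
factor $s(P)$ drops out by the product formula, leaving
\[
  \sum a_ih_{A_i}(P)\le e\,h\bigl(p(P)\bigr)+h(s)+O(m).
\]
Since $h\circ p=k\sum h_{A_i}+O(1)$ and $m_i=ek-a_i$, this says that
$\sum m_ih_{A_i}(P)\ge-h(s)-O(m)$. Now use $m_i=m\lambda_i+O(1)$.
\end{proof}

\begin{lemma}
\label{lem:small}
Let $1\le q\le n$. Suppose that $\rho\ge1$ and that the restriction map
$\Lcal(M)\to\Lcal(M|_{X_q})$ is bijective. Then $\Lcal(M)$ has a basis
$s^{(1)},\dots,s^{(\rho)}$ with
\[
  h\bigl(s^{(1)}_q\bigr)+\dots+h\bigl(s^{(\rho)}_q\bigr)=O(m^{q+1}).
\]
\end{lemma}

\begin{proof}
The image~$\Pi$ of $\Lcal(eA)$ in~$B_q$ has a basis consisting of
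$O(m^q)$ monomials. Consider the equations
\[
  g_u=ug_1\quad(u\in\Omega)
\]
in unknowns $g_u\in\Pi$. By~\eqref{eqn:criterion} and the hypothesis,
the solutions are exactly the families $(us_q)_u$ with $s\in\Lcal(M)$.
Express the unknowns in the monomial basis, and expand the equations in
the basis $x^\gamma\omega_i$ of~$B_q$. The resulting matrix has $O(m^q)$
columns and entries $\lesssim1$, so its height is $O(m)$. A solution
with coordinate vector~$\xi$ satisfies $h(g_1)\le h(\xi)+O(m)$. The
lemma follows from Theorem~\ref{thm:siegel}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A vanishing theorem for nef divisors}
\label{sec:vanishing}

In this section and the next, $L$ is nef. Its \emph{numerical
dimension}~$\nu$ is the largest integer such that
$(L^\nu\cdot H^{n-\nu})>0$ for one, and hence every, ample~$H$. We need
Bogomolov's instability theorem for mixed polarizations.

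\begin{theorem}
\label{thm:bogomolov}
\textup{(Bogomolov, Miyaoka \cite[\S4]{Miy})}
Let $H_0,\dots,H_{n-2}$ be ample $\QQ$-divisors on a smooth projective
variety of dimension $n\ge2$ over~$\Qbar$. Let $\Ecal$ be a vector
bundle of rank two with
\[
  \bigl(c_1(\Ecal)^2-4c_2(\Ecal)\bigr)\cdot H_1\cdots H_{n-2}>0.
\]
Then $\Ecal$ has a saturated invertible subsheaf~$\Ncal$ with
\[
  \bigl(2c_1(\Ncal)-c_1(\Ecal)\bigr)\cdot H_0\cdot H_1\cdots H_{n-2}>0.
\]
\end{theorem}

The next proof adapts Mumford's derivation of Ramanujam's vanishing
theorem from Bogomolov's theorem; see~\cite{Reid}.

\begin{proposition}
\label{prop:vanishing}
Suppose that $\nu\le n-2$, and let $T$ be a divisor such that $H=L+T$ is
ample. Then $H^1\bigl(X,\Ocal(-T)\bigr)=0$.
\end{proposition}

\begin{proof}
We first find a polarization for which $T$ behaves like an ample
divisor. Let $\Delta$ be an effective $\RR$-divisor, and put
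$\beta_i=(\Delta\cdot L^i\cdot H^{n-1-i})\ge0$. Since $cH-\Delta$ is
ample for large~$c$, we have $\beta_{\nu+1}=0$. Fix $\delta>0$ with
$2^n\nu\delta\le1$, and let
$\Gamma_0=(L+\delta H)^\nu\cdot H^{n-2-\nu}$. Using
$\binom\nu i\le\nu\binom\nu{i+1}$ for $i<\nu$, we find that
\[
  (\Delta\cdot L\cdot\Gamma_0)
  =\sum_{i=0}^{\nu-1}\binom\nu i\delta^{\nu-i}\beta_{i+1}
  \le\nu\delta\,(\Delta\cdot H\cdot\Gamma_0).
\]
Replace each of the $n-2$ factors~$H'$ of~$\Gamma_0$ by a
$\QQ$-divisor~$H''$ such that $H''-H'$ and $2H'-H''$ are ample. Call the
new product~$\Gamma$, and write
$\langle\alpha,\alpha'\rangle=(\alpha\cdot\alpha'\cdot\Gamma)$. Then
\[
  \langle\Delta,L\rangle
  \le2^{n-2}\nu\delta\,\langle\Delta,H\rangle
  \le\tfrac14\langle\Delta,H\rangle
\]
for all effective~$\Delta$, and so also for all ample~$\Delta$. Since
$T=H-L$, it follows that
$\langle T,T\rangle\ge\frac12\langle H,H\rangle>0$, and that
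\begin{equation}
  \label{eqn:Tpos}
  \langle T,\Delta\rangle>0
  \quad\text{if $\Delta$ is ample, or effective and nonzero.}
\end{equation}

Suppose now that there is a nonsplit extension
\[
  0\longrightarrow\Ocal\longrightarrow\Ecal\longrightarrow\Ocal(T)
  \longrightarrow0.
\]
Then $c_1(\Ecal)=T$ and $c_2(\Ecal)=0$. Fix an ample divisor~$H_0$.
Theorem~\ref{thm:bogomolov} gives a saturated subsheaf
$\Ocal(T-\Delta)\subset\Ecal$ with $\langle T-2\Delta,H_0\rangle>0$.
By~\eqref{eqn:Tpos} we also have $\langle T-\Delta,H_0\rangle>0$, so
this subsheaf does not lie in~$\Ocal$. It therefore maps nontrivially to
$\Ocal(T)$, and we may take $\Delta$ effective. Also $\Delta\ne0$, since
the extension does not split.

The corresponding section of $\Ecal(\Delta-T)$ vanishes in codimension
at least two. Hence $c_2\bigl(\Ecal(\Delta-T)\bigr)\cdot\Gamma
=\langle\Delta-T,\Delta\rangle$ is nonnegative, which means that
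\[
  \langle T-2\Delta,T-2\Delta\rangle\ge\langle T,T\rangle>0.
\]
On a smooth complete intersection surface representing a multiple
of~$\Gamma$, both $T$ and $T-2\Delta$ thus have positive square and
positive $H_0$-degree. The Hodge index theorem gives
$\langle T,T-2\Delta\rangle\ge\langle T,T\rangle$. So
$\langle T,\Delta\rangle\le0$, contrary to~\eqref{eqn:Tpos}.
\end{proof}

We now specify~$G$ in the nef case. Fix a very ample divisor~$H$, and
take $G$ so ample that $M-nH-K_X$ is ample for all~$m$. This choice is
made before that of~$A$. Put
\[
  q=\min\{\nu+1,n\}.
\]

\begin{lemma}
\label{lem:nefgeom}
\textup{(a)} The sheaf $\Ocal(M)$ is globally generated, and
$\rho\gg m^\nu$.

\textup{(b)} Let $Z$ be a smooth geometrically irreducible complete
intersection of members of~$|A|$, defined over an extension of~$K$, with
$\dim Z\ge\nu+1$. Then $M-A$ and $2M-A$ have no nonzero sections on~$Z$.

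\textup{(c)} The restriction map $\Lcal(M)\to\Lcal(M|_{X_j})$ is
bijective for $q\le j\le n$.
\end{lemma}

\begin{proof}
(a) By Kodaira vanishing, $M-iH$ has no higher cohomology for
$0\le i\le n$. Global generation follows by Castelnuovo--Mumford
regularity. Let $Z$ be the intersection of $n-\nu$ general members
of~$|H|$. The Koszul complex shows that $M|_Z$ has no higher cohomology
and that all of its sections extend to~$X$. Hence by Riemann--Roch,
\[
  \rho\ge\chi\bigl(Z,\Ocal(M)\bigr)
  =\frac{(L^\nu\cdot Z)}{\nu!}m^\nu+O(m^{\nu-1}).
\]

(b) For $c=1,2$, the definition of~$\nu$ and~\eqref{eqn:Alarge} give
\[
  (cM-A)\cdot L^\nu\cdot A^{n-\nu-1}
  =-\bigl(A-c(M-mL)\bigr)\cdot L^\nu\cdot A^{n-\nu-1}<0.
\]
The left side is the intersection on~$Z$ of $cM-A$ with nef classes, so
$cM-A$ is not linearly equivalent to an effective divisor on~$Z$.

(c) Let $q<j\le n$, so that $j\ge\nu+2$. The divisor $mL|_{X_j}$ is nef
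of numerical dimension~$\nu$, and $mL+(A-M)$ is ample. By~(b) and
Proposition~\ref{prop:vanishing}, both $H^0$ and~$H^1$ of $M-A$ vanish
on~$X_j$. So restriction from $X_j$ to~$X_{j-1}$ is bijective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A height estimate for extensions of sections}
\label{sec:extension}

We begin with a local estimate of a familiar kind. At finite places it
is a form of Izumi's inequality, and at infinite places it comes from
the compactness of families of plurisubharmonic functions. Let $\Nm$
denote the norm from $B_j$ to $K[x_1,\dots,x_j]$.

\begin{lemma}
\label{lem:norm}
For $s\in\Lcal(eA)$ and $1\le j\le n$, we have
$|s_j|_v^N\lesssim|\Nm s_j|_v$.
\end{lemma}

\begin{proof}
The proof is the same for every~$j$, so we take $j=n$ and $s\ne0$.
Write $s=\sum f_i\omega_i$. The trace form is nondegenerate, so there
are a fixed nonzero $\delta\in K[x]$ and fixed $\omega_i'\in B$ such
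that
\begin{equation}
  \label{eqn:trace}
  \delta f_i=\Tr(s\omega_i').
\end{equation}

Let $v$ be archimedean. Let $\theta$ be the pull-back by~$p$ of the
Fubini--Study form of volume one, and put
\[
  \beta=\log|s|-\frac e2\log\Bigl(1+\sum|x_i|^2\Bigr).
\]
Then $\beta/e$ is $\theta$-plurisubharmonic on the compact connected
manifold $X(\CC)$. Such functions, normalized to have supremum zero,
form a compact subset of~$L^1$; see~\cite{GZ}. Therefore
\[
  N\sup\beta\le\int_{X(\CC)}\beta\,\theta^n+O(m)
  \le\log|\Nm s|_v+O(m).
\]
For the second inequality we have pushed the integral forward to~$\PP^n$
and used $\deg\Nm s\le Ne$. By~\eqref{eqn:trace}, the values of
$\delta f_i$ on the closed unit polydisc are $\lesssim\exp(\sup\beta)$.
Cauchy's inequality and~\eqref{eqn:products} give
$|s|_v\lesssim\exp(\sup\beta)$, which settles this case.

Let $v$ be finite, and let $w$ run over the extensions to~$K(X)$ of the
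Gauss absolute value on~$K(x)$. By~\eqref{eqn:trace} we have
$|s|_v\lesssim\max_w|s|_w$, while $|\Nm s|_v\ge\min_w|s|_w^N$. So it
suffices to prove that
\begin{equation}
  \label{eqn:izumi}
  \max_w|s|_w\lesssim\min_w|s|_w.
\end{equation}
Take an element of~$B$ that generates $K(X)$ over~$K(x)$. Its minimal
polynomial is absolutely irreducible, so by the Bertini--Noether theorem
it remains irreducible modulo all but finitely many~$v$. For these~$v$
there is only one~$w$.

Fix one of the remaining places. The field $K(X)$ is the function field
of a smooth projective curve over $K(x_1,\dots,x_{n-1})$. This curve is
geometrically connected, because it specializes to
$Y_1\cap\dots\cap Y_{n-1}$. Let $\mathfrak o$ be the ring of the Gauss
valuation on $K(x_1,\dots,x_{n-1})$, an excellent discrete valuation
ring. By Lipman's resolution theorem, the curve has a regular proper
model over~$\mathfrak o$ on which $x_n$ defines a morphism
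to~$\PP^1_{\mathfrak o}$. Its special fiber $\sum r_i\Theta_i$ is
connected, and each~$w$ corresponds to one of the~$\Theta_i$.

Write the vertical part of $\dv(s)$ as $\sum\alpha_ir_i\Theta_i$, and
put $\alpha_i'=\alpha_i-\min_k\alpha_k$. The horizontal part is at least
$-e$ times the closure of the divisor cut out by~$A$. Both $\dv(s)$ and
the special fiber have degree zero on~$\Theta_i$, so
\[
  \sum_{k\ne i}\alpha_k'r_k(\Theta_k\cdot\Theta_i)\le O(m+\alpha_i').
\]
All terms on the left are nonnegative. Hence
$\alpha_k'=O(m+\alpha_i')$ whenever $\Theta_k$ meets~$\Theta_i$. Some
$\alpha_i'$ is zero, so by connectedness they are all $O(m)$. This
proves~\eqref{eqn:izumi}.
\end{proof}

The idea of the next proof is as follows. Suppose that at some place a
section is much smaller on~$X_{j-1}$ than on~$X_j$. Multiplying it by
all other sections gives $\rho$ independent approximate solutions of a
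linear system that has no nonzero solution. This makes a nonzero
determinant very small, and the product formula limits how often that
can happen. Working on a generic complete intersection of dimension~$q$
keeps the size of the determinant down to $O(m^q)$.

\begin{proposition}
\label{prop:extension}
Let $q<j\le n$. Every nonzero $s\in\Lcal(M)$ satisfies
\[
  h(s_j)\le h(s_{j-1})+O(m^2).
\]
\end{proposition}

\begin{proof}
Here $q=\nu+1$, and $s_j$ and~$s_{j-1}$ are nonzero by
Lemma~\ref{lem:nefgeom}(c). Put $r=j-q$, let $t=(t_1,\dots,t_r)$ be
indeterminates, and let $F=K(t)$. Let $S\subset X_j\times_KF$ be the
intersection of the members of~$|A|$ defined by
$x_1-t_1,\dots,x_r-t_r$. The variety~$S$ has dimension~$q$. Both it and
the partial intersections are smooth and geometrically irreducible,
because they are generic fibers of proper flat families whose fibers at
$t=0$ have these properties. The part of~$S$ in~$X^\circ$ has coordinate
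ring
\[
  B_F=(B_j\otimes_KF)/(x_1-t_1,\dots,x_r-t_r).
\]
This is a localization of~$B_j$. It is free with basis
$\omega_1,\dots,\omega_N$ over $F[y]$, where $y=(x_{r+1},\dots,x_j)$.
By Lemma~\ref{lem:nefgeom}(b), applied to the successive intersections,
the image~$\Lambda$ of $\Lcal(M)\otimes_KF$ in~$B_F$ has
dimension~$\rho$.

\smallskip\noindent\emph{Step 1. A nonzero determinant.}
Let $\Pi$ be the $F$-span of the image of $\Lcal(2eA)$ in~$B_F$. It has
a basis of $O(m^q)$ monomials. We use this basis to identify
$\Pi^\Omega$ with~$F^R$, where $R=O(m^q)$. Define
\begin{align*}
  \Phi:\Pi^\Omega&\longrightarrow B_F^\Omega\oplus B_F/x_jB_F,\\
  (g_u)_u&\longmapsto\bigl((g_u-u^2g_1)_u,\ g_1\bmod x_j\bigr).
\end{align*}
If $(g_u)_u$ lies in the kernel, then by~\eqref{eqn:criterion}, $g_1$ is
a section of $2M|_S$, and it vanishes on $Y_j\cap S\cap X^\circ$. Since
$p$ is finite, no component of $Y_j\cap S$ lies in $\Supp A$. So $g_1$
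comes from a section of $2M-A$ on~$S$, and $g_1=0$ by
Lemma~\ref{lem:nefgeom}(b). Thus $\Phi$ is injective.

Give the target the bases $y^\gamma\omega_i$. The entries of the matrix
of~$\Phi$ then lie in~$K[t]$, with degree $O(m)$ and norm $\lesssim1$.
Fix a nonzero $R\times R$ minor $J\in K[t]$.

\smallskip\noindent\emph{Step 2. Absolute values on $F$.}
For finite~$v$, let $w$ be the Gauss absolute value on~$F$. For
archimedean~$v$, let $w$ be any of the absolute values
$f\mapsto|f(z)|_v$, where $z_1,\dots,z_r$ are algebraically independent
points of the unit circle. We write $\int dw$ for integration over~$z$
with respect to the Haar probability measure, or for evaluation at the
unique~$w$ if $v$ is finite. For an element of $F[y]$, $B_F$,
$B_F/x_jB_F$ or~$F^R$, let $|\cdot|_w$ be the largest absolute value of
a coordinate.

The estimates~\eqref{eqn:products} hold for $|\cdot|_w$, uniformly
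in~$w$, for elements of degree $O(m)$ in~$y$. We also have
$|b|_w\lesssim|b|_v$ for $b\in B_j$ of degree $O(m)$. In the other
direction, Mahler's inequality~\cite[\S1.6]{BG} shows that a nonzero
$f\in K[t,y]$ of degree $O(m)$ satisfies
\begin{equation}
  \label{eqn:mahler}
  \int\log|f|_w\,dw\ge\log|f|_v-c_vm.
\end{equation}
By Jensen's formula, $\int\log|J|_w\,dw$ is at least the logarithm of
the $v$-adic absolute value of the lexicographically leading coefficient
of~$J$. So the product formula gives
\begin{equation}
  \label{eqn:prodformula}
  \sum_vn_v\int\log|J|_w\,dw\ge0.
\end{equation}

\smallskip\noindent\emph{Step 3. Approximate solutions.}
For $s'\in\Lambda$, put $\xi=(u^2s_js')_u$. This lies in
$\Pi^\Omega=F^R$ by~\eqref{eqn:criterion}. Since $B_F$ is a domain,
these vectors form a subspace~$\Xi$ of dimension~$\rho$. The only
nonzero component of $\Phi\xi$ is the last one, and the monomials have
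norm $\lesssim1$. Hence
\[
  |\Phi\xi|_w\lesssim|s_{j-1}|_v|s'|_w
  \qquad\text{and}\qquad
  |s_js'|_w\lesssim|\xi|_w.
\]
The adjugate of the matrix of multiplication by~$s_j$ has entries of
degree $O(m)$ and norm $\lesssim|s_j|_v^{N-1}$, and it sends $s_js'$ to
$(\Nm s_j)s'$. So
\[
  |\Nm s_j|_w|s'|_w\lesssim|s_j|_v^{N-1}|s_js'|_w.
\]
Combining these three estimates yields
\begin{equation}
  \label{eqn:approx}
  |\Phi\xi|_w\lesssim\eta_w|\xi|_w\quad\text{for all $\xi\in\Xi$,}
  \qquad\text{where }
  \eta_w=\frac{|s_{j-1}|_v|s_j|_v^{N-1}}{|\Nm s_j|_w}.
\end{equation}

\smallskip\noindent\emph{Step 4. The product formula.}
By continuity, \eqref{eqn:approx} also holds over the completion~$F_w$.
Choose a basis of~$F_w^R$ whose first $\rho$ vectors span
$\Xi\otimes F_w$, whose vectors have norm at most~$1$, and whose
determinant has absolute value~$1$. If $w$ is archimedean we take a
suitable orthonormal basis, and otherwise a suitable basis over the
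valuation ring. Computing the minor in this basis, and using
$\log R=O(m)$ at the archimedean places, we obtain
\[
  \log|J|_w\le c_vmR+\rho\log\eta_w.
\]
By~\eqref{eqn:mahler} and Lemma~\ref{lem:norm},
\[
  \int\log\eta_w\,dw\le\log|s_{j-1}|_v-\log|s_j|_v+c_vm.
\]
Substituting into~\eqref{eqn:prodformula} and noting that $\rho\le R$
gives
\[
  \rho\bigl(h(s_j)-h(s_{j-1})\bigr)\le O(mR)=O(m^{\nu+2}).
\]
Since $\rho\gg m^\nu$, the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:nef}}
\label{sec:proofs}

For divisors that are not nef we use the following dichotomy.

\begin{theorem}
\label{thm:nakayama}
\textup{(Nakayama \cite[V.1.11]{Nak}, \cite[Proposition~3.3.2]{BCHM})}
Let $L$ be a pseudoeffective $\RR$-divisor on a smooth projective
variety in characteristic zero. Either $L$ is numerically equivalent to
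an effective $\RR$-divisor, or there is a divisor~$G$ such that
$\dim\Lcal(\lfloor mL\rfloor+G)\gg m$ for all large~$m$.
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{thm:nef}$]
Suppose first that $L$ is nef, and choose $G$ and~$q$ as in
Section~\ref{sec:vanishing}. Lemmas~\ref{lem:small}
and~\ref{lem:nefgeom} give a nonzero $s\in\Lcal(M)$ with
\[
  h(s_q)=O(m^{q+1}/\rho)=O(m^2).
\]
Applying Proposition~\ref{prop:extension} for $j=q+1,\dots,n$ shows that
$h(s)=O(m^2)$. By Lemma~\ref{lem:ineq}, there is a constant~$c$ such
that
\[
  h_L(P)\ge-\frac cm h_X(P)-cm
  \quad\text{for all $P\in X^\circ(\Qbar)$ with $s(P)\ne0$.}
\]
Taking $m=\lceil c/\e\rceil$ proves the estimate with $\kappa=1$.

Next apply Lemma~\ref{lem:small} with $n$ in place of~$q$. It gives a
basis of $\Lcal(M)$ all of whose members have height $O(m^{n+1})$. Since
$\Ocal(M)$ is globally generated, they have no common zero on~$X^\circ$.
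So for every $P\in X^\circ(\Qbar)$ and every $m\ge1$,
\[
  h_L(P)\ge-O\bigl(h_X(P)/m+m^n\bigr).
\]
The choice $m=\lceil h_X(P)^{1/(n+1)}\rceil$ gives the last assertion of
the theorem.

Finally, let $L$ be pseudoeffective. In the first case of
Theorem~\ref{thm:nakayama}, $L$ is the sum of a numerically trivial
$\RR$-divisor and an effective one. The former is nef, and the height of
the latter is bounded below off its support, so the estimate holds with
exponent~$1$. In the second case, Lemma~\ref{lem:small} with $q=n$
gives, for all large~$m$, a nonzero $s\in\Lcal(M)$ with $h(s)=O(m^n)$.
Lemma~\ref{lem:ineq} then gives $h_L\ge-O(h_X/m+m^{n-1})$ on a nonempty
open set, and we take $m=\lceil c/\e\rceil$ with $c$ large.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $U_0\subset W$ be a nonempty open set over which $\pi$ is an
isomorphism, and identify $U_0$ with its preimage. On~$U_0$ we have
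\[
  h_{L_\tau}(P)=h_V\bigl(\f(P)\bigr)-\tau h_W(P)+O(1).
\]
Since $\pi^*D$ is big, after shrinking~$U_0$ we also have
$h_X\le ch_W$ on~$U_0$ for some $c\ge1$. Theorem~\ref{thm:nef}, applied
to~$L_\tau$ with $\e/c$ in place of~$\e$, gives~(a) with $\tau$ in place
of~$\mu(\f)$. For~(b) we apply it to the nef summand of~$L_\tau$ and
remove the support of the effective summand.

It follows that $\mu(\f)\ge\tau$. For the opposite inequality, let
$t>\tau$, and let $U\subset U_0$ be a nonempty open set. The
divisor~$L_t$ is not pseudoeffective, so by~\cite{BDPP} it has negative
degree on the members of a family of curves covering~$X$. Thus there is
an irreducible curve~$Z$ that meets~$U$ and has $(L_t\cdot Z)<0$, and by
specialization we may take it to be defined over~$\Qbar$. As
$h_W(P)\to\infty$ along~$Z$, we have~\cite[B.3.5]{HS}
\[
  \frac{h_V\bigl(\f(P)\bigr)}{h_W(P)}\longrightarrow
  \frac{(\psi^*E\cdot Z)}{(\pi^*D\cdot Z)}<t.
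\]
Hence $\mu(\f)\le t$, and so $\mu(\f)=\tau$.
\end{proof}

\begin{example}
\label{ex:abelian}
Let $W=V$ be an abelian variety, let $\hat h$ be the N\'eron--Tate
height of a symmetric ample divisor, and take $h_W=h_V=1+\hat h$. Let
$\f$ be translation by a nontorsion point~$Q$. Then $\mu(\f)=1$ and the
boundary divisor is numerically trivial, so Theorem~\ref{thm:main}(b)
applies. Let $\e=1/k$ for an integer $k\ge1$. The points~$P$ for which
$P+kQ$ is torsion are Zariski dense, and they satisfy
\[
  (1-\e)h_W(P)-h_V\bigl(\f(P)\bigr)=(\e^{-1}-1)\hat h(Q)-\e.
\]
So \eqref{eqn:main} fails for every $\kappa<1$.
\end{example}

\begin{question}
Does Theorem~\ref{thm:nef} hold with $\kappa=1$ for every
pseudoeffective~$L$? The proof above gives this whenever
$\dim\Lcal(\lfloor mL\rfloor+G)\gg m^{n-1}$ for some~$G$. The difficulty
in general is that sections on an ample divisor need not extend to~$X$
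when $L$ is not nef.
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An explicit estimate for rational self-maps of $\PP^n$}

We write $X_0,\dots,X_n$ for the coordinates on~$\PP^n$ and $Z_\f$ for
the indeterminacy locus of $\f=[f_0,\dots,f_n]$.

\begin{proof}[Proof of Theorem~$\ref{thm:uniform}$]
Let $\f$ be defined over the number field~$K$. Put $\mu=\mu(\f)$ and
$\eta=h(\f)+\log\binom{n+d}n$. We may assume that $\e<\mu$, since
otherwise the inequality is trivial. Let
$\Gamma\subset\PP^n\times\PP^n$ be the closure of the graph of~$\f$. Fix
an integer $a\ge0$ so large that for all large~$m$, every section of
$\Ocal_\Gamma(a,m)$ is the restriction of a bihomogeneous form. These
sections are then identified with the span~$\Pi$ of the forms
$X^\alpha f^\beta$ with $|\alpha|=a$ and $|\beta|=m$. Choose a basis
of~$\Pi$ from among these forms.

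Let $k=a+\lceil(\mu-\e)m\rceil$, and consider the equations
\begin{equation}
  \label{eqn:system}
  X_0^kg_i=X_i^kg_0\quad(1\le i\le n)
\end{equation}
in unknowns $g_0,\dots,g_n\in\Pi$. The number of scalar unknowns is
\[
  R\le(n+1)\binom{a+dm+n}n.
\]
Up to sign, each nonzero entry of the matrix is a coefficient of
some~$f^\beta$, so the matrix has height at most~$m\eta$.

Let $t$ be rational with $\mu-\e<t<\mu$. By Theorem~\ref{thm:main}, the
divisor~$L_t$ is big. So for all sufficiently divisible~$m$ there is a
nonzero section~$\sigma$ of $\Ocal_\Gamma(-tm,m)$. Every form~$g$ of
degree $b=tm+a-k$ gives a solution $g_i=X_i^k\sigma g$
of~\eqref{eqn:system}. The space of solutions therefore has dimension
$\rho\ge\binom{b+n}n$. If $t$ is close enough to~$\mu$, then for large
divisible~$m$,
\[
  R/\rho\le\bigl(n+\tfrac32\bigr)(d/\e)^n.
\]
Theorem~\ref{thm:siegel} gives a nonzero solution whose coordinate
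vector~$\xi$ satisfies
\[
  h(\xi)\le\bigl(n+\tfrac32\bigr)(d/\e)^nm\eta+O(\log m).
\]
Necessarily $g_0\ne0$. If $P\notin Z_\f$ is not a zero of $X_0g_0$, then
the point $[g_0(P),\dots,g_n(P)]$ is obtained from~$P$ by raising its
coordinates to the $k$th power. The triangle inequality gives
\[
  kh(P)\le ah(P)+mh\bigl(\f(P)\bigr)+h(\xi)+\log R.
\]
Dividing by~$m$, for one sufficiently large divisible~$m$, proves the
inequality of the theorem. The assertion about the exponent follows from
the next proposition, on taking $\e=1/2$ and letting first $a$ and
then~$d$ tend to infinity.
\end{proof}

The following maps are modeled on the example of Masser and Philippon
for the effective Nullstellensatz; see~\cite{Bro}.

\begin{proposition}
For integers $a,d\ge2$, let
\[
  \f=\bigl[X_1X_0^{d-1}-aX_0^d,\ X_1^d-X_2X_0^{d-1},\ \dots,\
  X_{n-1}^d-X_nX_0^{d-1},\ X_n^d\bigr].
\]
Then $\mu(\f)=d$ and $h(\f)=\log a$, and on a Zariski dense set of
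points,
\[
  h\bigl(\f(P)\bigr)\le\bigl(d-\tfrac12\bigr)h(P)
  -\bigl(\tfrac12d^n-1\bigr)h(\f)+2.
\]
\end{proposition}

\begin{proof}
The forms have no common zero, so $\f$ is a morphism and $\mu(\f)=d$.
Put $z_i=a^{d^{i-1}}$ and $b=a^{d^n}$. At $(1,z_1,\dots,z_n)$ the forms
take the values $0,\dots,0,b$. The points
\[
  P=[1,z_1+b\zeta_1,\dots,z_n+b\zeta_n],
\]
where the $\zeta_i$ are roots of unity, are Zariski dense and have
$h(P)\le\log2b$. At such a point the value of each form is $b$ times an
algebraic integer. Hence
\[
  h\bigl(\f(P)\bigr)\le dh(P)+\log(a+1)-\log b.
\]
Now use $\frac12h(P)\le\frac12\log2b$ and $\log b=d^nh(\f)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The least height expansion coefficient for $\PP^n$}

The inequality in Theorem~\ref{thm:optimal} is of arithmetic B\'ezout
type. We prove it with the $u$-resultant, using Canny's
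perturbation~\cite{Can} to deal with the indeterminacy locus.

\begin{proof}[Proof of Theorem~$\ref{thm:optimal}$]
Let $f=(f_0,\dots,f_n)$ be generic forms of degree~$d$, let
$\ell=(\ell_{ij})$ be a generic $n\times(n+1)$ matrix, and put
$\ell_i(f)=\sum_j\ell_{ij}f_j$. For a generic linear form~$u$, consider
the Macaulay resultant~\cite{Jou}
\[
  \Res\bigl(u,\ell_1(f),\dots,\ell_n(f)\bigr).
\]
It has degree $d^{n-1}$ in each of its last $n$ arguments, and it does
not change when a multiple of one of them is added to another. So it is
invariant under the action of $\mathrm{SL}_n$ on~$\ell$. By the first
fundamental theorem of invariant theory, it equals $\Rcal(u,y,f)$, where
$y=(y_0,\dots,y_n)$ is the vector of signed maximal minors of~$\ell$.
Here $\Rcal$ is a polynomial over~$\QQ$ that depends only on $n$
and~$d$. It is homogeneous of degree $d^{n-1}$ in~$y$ and of degree
$nd^{n-1}$ in~$f$.

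Now let $f$ define~$\f$, and let $P\notin Z_\f$ be isolated in the fiber
over $Q=\f(P)$. Choose $\ell$ so that its rows cut out~$Q$. Then $y$ is
a coordinate vector for~$Q$. Put $f^z=(f_i+zX_i^d)_i$. For all but
finitely many~$z$, these forms define a finite morphism. Hence
$\Rcal(u,y,f^z)$ is a nonzero polynomial in $u$ and~$z$. Write
\[
  \Rcal(u,y,f^z)=z^k\bigl(\Rcal_0(u)+z\Rcal_1(u)+\cdots\bigr)
  \quad\text{with $\Rcal_0\ne0$.}
\]
The coefficients of~$\Rcal_0$ are the values at $(y,f)$ of forms of
bidegree $(d^{n-1},nd^{n-1}-k)$ that depend only on $n$, $d$ and~$k$.
Therefore
\[
  h(\Rcal_0)\le d^{n-1}h(Q)+nd^{n-1}h(\f)+O_{n,d}(1).
\]

The $n$ equations $\ell_i(f^z)=0$ define a subset of
$\PP^n\times\mathbb A^1$ all of whose components have positive
dimension. The point $(P,0)$ is isolated in the fiber $z=0$ of this set.
So the set contains a formal arc $\bigl(P(t),z(t)\bigr)$ through $(P,0)$
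with $z(t)\ne0$. If $u$ is a linear form vanishing at~$P$, lift it to a
linear form $u(t)$ vanishing at~$P(t)$. Then
$\Rcal\bigl(u(t),y,f^{z(t)}\bigr)=0$. Dividing by $z(t)^k$ and setting
$t=0$ gives $\Rcal_0(u)=0$. Thus the linear polynomial $u\mapsto u(P)$
divides~$\Rcal_0$. Gelfond's lemma gives
$h(P)\le h(\Rcal_0)+O_{n,d}(1)$, which proves the first assertion.

If $\f$ is dominant, the points to which that assertion applies form a
nonempty open set. Multiplying the inequality by $d^{n-1}C_1\le1$ and
using $h(\f(P))\ge0$ shows that every pair $(C_1,C_2)$ in the stated
region is admissible.

For the converse, let $n,d\ge2$. In affine coordinates put $y_1=x_1$ and
$y_i=x_i-x_{i-1}^d$ for $2\le i\le n$. For an integer $a\ge0$, let
\[
  \f_a=(y_1-ay_2,\ \dots,\ y_{n-1}-ay_n,\ y_n-a).
\]
This is an automorphism of~$\mathbb A^n$ of degree~$d$, and
$h(\f_a)=\log a$ for $a\ge1$. Let $\zeta$ run over the $n$-tuples of
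roots of unity. The asymptotic formulas below hold at every archimedean
place, uniformly in~$\zeta$.

For a positive integer~$b$, the points $P=\f_0^{-1}(b\zeta)$ are Zariski
dense and have $h(\f_0(P))=\log b$. As $b\to\infty$ they satisfy
$|x_i|\sim b^{d^{i-1}}$, so $h(P)\ge d^{n-1}\log b-O(1)$. This recovers
Silverman's bound: $\mu(\f_0)\le d^{1-n}$, and hence $C_1\le d^{1-n}$.
Together with the first assertion, it gives
$\overline\mu_d(\PP^n)=d^{1-n}$.

For each~$a$, the points $P=\f_a^{-1}(\zeta)$ are Zariski dense and have
$h(\f_a(P))=0$. As $a\to\infty$ they satisfy $|y_i|\sim a^{n+1-i}$, and
therefore $|x_i|\sim a^{nd^{i-1}}$. So
\[
  h(P)\ge nd^{n-1}h(\f_a)-O(1).
\]
Substituting into~\eqref{eqn:silunif} and letting $a\to\infty$ gives
$C_2\ge nd^{n-1}C_1$.
\end{proof}

\begin{remark}
The open set in Theorem~\ref{thm:optimal} cannot be enlarged within the
domain of~$\f$. A larger open set would meet a curve that $\f$
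contracts, and along that curve $h(P)$ is unbounded while $h(\f(P))$ is
constant.
\end{remark}

\begin{remark}
Silverman asked in~\cite{Sil} whether $\mu(\f)<d$ whenever $\f$ is not a
morphism. For dominant~$\f$ this follows from $\mu(\f)=\tau$. Indeed,
$L_t$ is big for $0<t<\tau$, so comparing volumes shows that $\tau^n$ is
at most the number of points in a general fiber of~$\f$. By the refined
B\'ezout inequality, that number is less than~$d^n$ when
$Z_\f\ne\emptyset$.
\end{remark}

\end{document}
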